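\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Global dynamics of a conformal scalar field on charged\\ asymptotically AdS black holes up to extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spherically symmetric solutions of the defocusing cubic conformal wave equation on the Reissner-Nordstr\"om-anti-de Sitter background with a Robin boundary condition. For all parameters, including extremal charge, we prove that every solution converges to a static one, and we identify the generic limit. On an extremal horizon, when zero is unstable, the gradient of a generic solution grows as a power of time, with an explicit exponent and an amplitude that is independent of the data up to sign. We also find the sharp range of charges for which the energy is positive.
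\end{abstract}

\section{Introduction}

A scalar field outside an asymptotically AdS black hole can have growing modes, caused either by a Robin boundary condition \cite{HW} or by a large charge of the hole \cite{Zheng}. Ficek and Maliborski studied numerically what becomes of these modes for a cubic conformal field on the Reissner-Nordstr\"om-anti-de Sitter (RNAdS) background \cite{FM1,FM2,FM3}. They found that the field tends to zero or to one of two nodeless static solutions $\pm s$, depending on the parameters. In the extremal case they observed that $s$ is not differentiable at the horizon and that the gradient of the evolving field diverges there \cite{FM2}. In \cite{FM3} they showed that the energy is positive when the charge parameter is below $\sigma_E\approx0.5436$, and they left open how the two instability mechanisms combine.

Our aim is to prove the dichotomy for data of any size and for all parameters, to derive the law of the divergence, and to replace $\sigma_E$ by the sharp value. The main case is the extremal one. There the red-shift degenerates, and the nonlinearity remains of order one arbitrarily close to the horizon.

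Growth of derivatives on extremal horizons was discovered by Aretakis \cite{Are}. The precise asymptotics that we know to be proved concern linear fields or small data, see for example \cite{AAG,Gaj2,AKU}. Self-similarity near such horizons is discussed in \cite{GZ}, non-smooth extremal AdS horizons and their formation in \cite{HKS}, and large Yang-Mills fields on the extremal Reissner-Nordstr\"om background in \cite{BK}. We borrow several ideas. Convergence is reduced to the classification of non-radiating solutions, as in \cite{DKM}; see \cite{JLSX} for generic end states of a defocusing equation in flat space. We use the red-shift and weighted estimates of \cite{DR}, adapted to extremal horizons in \cite{Are,AAG}, and we subtract an explicit tail as in \cite{Gaj1}. The main new steps are the instability of all sign-changing static solutions (Lemma~\ref{l:nodal}) and the large-data bounds and rigidity at an extremal horizon (Lemmas~\ref{l:bounds} and~\ref{l:rigid}).

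\section{Setup}

We follow the conventions of \cite{FM3}. The AdS radius is one, $V$ is the metric function, $v$ is the advanced time, $y=1/r$ and $y_H=1/r_H$. The charge parameter $\sigma=r_C/r_H\in[0,1]$ is the ratio of the radii of the Cauchy and event horizons. We put
\[
z=y/y_H,\qquad \rho=y_H-y,\qquad k=y_H^2,\qquad q=\sigma+\sigma^2+\sigma^3,\qquad \kappa=q+\sigma k,
\]
so that
\[
f:=y^2V=1+kz^2-(1+k+\kappa)z^3+\kappa z^4,\qquad
W:=-yV'-\frac{2}{y^2}=\frac{(1+k+\kappa)z-2\kappa z^2}{k}.
\]
The function $f$ is positive on $[0,y_H)$. For $\sigma<1$ it has a simple zero at $y_H$, while for $\sigma=1$
\begin{equation}\label{ext}
f=A\rho^2+O(\rho^3),\qquad A=\frac{6+k}{k},\qquad W(y_H)=-\frac2k .
\end{equation}
For $\phi=y\Phi(v,y)$ the equation $\Box\phi+2\phi-\phi^3=0$ and the Robin boundary condition (BC) read
\begin{equation}\label{eq}
2\Phi_{vy}-(f\Phi_y)_y+G=0,\qquad (\Phi_y-\Phi_v-b\Phi)|_{y=0}=0 .
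\end{equation}
Here $b=\tan\beta$ with $\beta\in(-\pi/2,\pi/2]$, and
\[
G=W\Phi+\Phi^3=\partial_\Phi P,\qquad P=\tfrac12W\Phi^2+\tfrac14\Phi^4 .
\]
For the Dirichlet BC, $\beta=\pi/2$, all function spaces include the condition $\Phi(0)=0$ and the terms containing $b$ are omitted.

Let $x=1+\int_0^y\dd y/f$ be the tortoise coordinate. The \emph{outgoing rays} are the curves $v+2x=\mathrm{const}$, on which $f\dd v=2\dd\rho$. In terms of $p=f\Phi_y$ and $n=2\Phi_v-p$, Eq.~\eqref{eq} gives
\begin{equation}\label{char}
\partial_yn=-G,\qquad\text{and}\qquad \frac{\mathrm dp}{\mathrm d\rho}=-G,\quad \frac{\mathrm d\Phi}{\mathrm d\rho}=\frac nf\quad\text{along outgoing rays}.
\end{equation}

Initial data at $v=0$ are taken in $X=H^1(0,y_H)$. Problem \eqref{eq} consists of the transport equation $(2\partial_v-f\partial_y)\Phi_y=f'\Phi_y-G$, which has no inflow boundary, and an ordinary differential equation for $\Phi(v,0)$. A contraction argument therefore gives a unique local solution in $C([0,T];X)$, depending smoothly on the data. Higher regularity propagates, so the identities below can be derived for smooth data and extended by density.

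We add to the energy $E=\int_0^{y_H}(\frac12f\Phi_y^2+P)\dd y$ of \cite{FM3} the usual boundary term \cite{HW,FM1}:
\[
\cE[\Phi]=E+\tfrac b2\Phi(0)^2=\tfrac12\cQ[\Phi]+\tfrac14\int_0^{y_H}\Phi^4\dd y,\qquad
\cQ[\Phi]=\int_0^{y_H}(f\Phi_y^2+W\Phi^2)\dd y+b\,\Phi(0)^2 .
\]
The functional $\cE$ is bounded below and coercive on the space $\cH$ with norm $\|\sqrt f\,\Phi_y\|_{L^2}+\|\Phi\|_{L^4}$. Multiplying \eqref{eq} by $\Phi_v$ and by $\Phi_y$, we get
\begin{gather}
\frac{\mathrm d\cE}{\mathrm dv}=-\tfrac14n_H^2,\qquad n_H:=n|_{y=y_H},\label{flux}\\
\partial_v(\Phi_y^2)+\partial_y\big(P-\tfrac12f\Phi_y^2\big)=\tfrac12f'\Phi_y^2+\tfrac12W'\Phi^2 .\label{red}
\end{gather}
By \eqref{flux} the solution stays bounded in $\cH$. As $P$ is bounded below, \eqref{red} then gives $\partial_v\|\Phi_y\|_{L^2}^2\le C(1+\|\Phi_y\|_{L^2}^2)$. Thus all solutions are global, and $n_H\in L^2(0,\infty)$.

\section{Dynamics}

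By a static solution we mean a bounded, $v$-independent solution of \eqref{eq} on $[0,y_H)$.

\begin{theorem}\label{t:dich}
Let $y_H>0$, $0\le\sigma\le1$ and $-\pi/2<\beta\le\pi/2$. Every solution with data in $X$ converges in $\cH$ to a static solution as $v\to\infty$. For $\sigma<1$ the convergence is uniform.
\begin{enumerate}
\item[(a)] If $\cQ\ge0$, the limit is zero.
\item[(b)] Otherwise there is exactly one positive static solution $s$, and every static solution other than $\pm s$ has a growing mode. The data that converge to $s$ or $-s$ form an open dense subset of $X$. Some non-zero data lie outside this set.
\end{enumerate}
\end{theorem}

The last sentence shows that the dichotomy, stated in \cite{FM3} for all non-trivial data, holds only generically.

For $\sigma=1$ define $\gamma\in(0,\frac12)$ by $\gamma(\gamma+1)=4/(6+k)$. This exponent appears in the static analysis of \cite{FM2}. In case (b) we will see that
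\begin{equation}\label{sexp}
y\,s(y)=\sqrt2-c\rho^\gamma+O(\rho^{2\gamma}),\qquad c>0 .
\end{equation}
The constant $c$ depends only on $y_H$ and $\beta$. We set
\[
C_*=\frac{c\,\Gamma(1+\gamma)}{\Gamma(1-\gamma)\Gamma(1+2\gamma)}\Big(\frac2A\Big)^{\gamma},\qquad
\Theta(\xi)=\gamma\,\xi^\gamma\int_\xi^\infty(t+t^2)^{-1-\gamma}\dd t,\qquad\Theta(0)=1 .
\]

\begin{theorem}\label{t:ext}
Let $\sigma=1$ and let $\Phi$ be any solution with data in $X$ that converges to $s$. Then for every $\gamma'\in(\gamma,\min\{2\gamma,\frac12\})$, uniformly in $0\le y\le y_H$,
\begin{equation}\label{profile}
\Phi(v,y)=s(y)-r_HC_*\,v^{-\gamma}\,\Theta\Big(\frac v{2x}\Big)+O(v^{-\gamma'}).
\end{equation}
In particular $\phi|_{r=r_H}=\sqrt2-C_*v^{-\gamma}+O(v^{-\gamma'})$. If the data are $C^1$, then
\begin{equation}\label{growth}
\partial_r\phi|_{r=r_H}=-\frac{2C_*}{1-\gamma}\,v^{1-\gamma}+O(v^{1-\gamma'}).
\end{equation}
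\end{theorem}

For the limit $-s$ all signs are reversed. In the linear Aretakis instability the amplitude is a functional of the data. Here generic data, however small or large, determine only the sign. The two theorems are proved in Sections~\ref{s:static}--\ref{s:ext}.

\section{Instability mechanisms}

Theorem~\ref{t:dich} reduces the phase diagram to the sign of $\cQ$. For smooth $\Phi$, which are dense in $\cH$, put $u(z)=\Phi(y_Hz)$ and
\[
\mathcal A[u]=\int_0^1\big((1-z^3)u'^2+zu^2\big)\dd z,\qquad \mathcal B[u]=\int_0^1z(1-z)\big((zu)'\big)^2\dd z .
\]
An integration by parts gives
\begin{equation}\label{split}
y_H\cQ=\mathcal A-q\,\mathcal B+k\int_0^1(1-z)(1-\sigma z)\big((zu)'\big)^2\dd z+y_Hb\,u(0)^2 .
\end{equation}
Only the second and the last term can be negative, and they are the two mechanisms of \cite{FM3}. So the mechanisms simply add, and the oscillating flux through Scri plays no further role. For $\beta\ne\pi/2$, zero attracts all data exactly when
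\[
b\ge b_*(y_H,\sigma):=-\inf\{\cQ|_{b=0}[\Phi]:\ \Phi(0)=1\}\in(-\infty,+\infty].
\]
By \eqref{split}, $b_*$ is non-decreasing in $\sigma$, and $y_Hb_*$ is a convex non-increasing function of $k$. For $\sigma=1$ and $y_H<\sqrt2$ case (b) holds for every BC, because \eqref{ext} then violates Hardy's inequality near the horizon, cf.\ \cite{Zheng,FM2}.

Define $\sigma_{cr}$ by $\sigma_{cr}+\sigma_{cr}^2+\sigma_{cr}^3=q_{cr}:=\inf\mathcal A/\mathcal B$.

\begin{theorem}\label{t:crit}
We have $0.88<\sigma_{cr}<0.93$. The energy $E$ is positive on all non-zero $\Phi\in H^1(0,y_H)$ for every $y_H$ if and only if $\sigma\le\sigma_{cr}$. Static solutions with $E<0$ exist for some $(y_H,\beta)$ if and only if $\sigma>\sigma_{cr}$. For fixed $\beta\neq\pi/2$ and all sufficiently small $y_H$, case (a) holds if $\sigma<\sigma_{cr}$ and case (b) holds if $\sigma>\sigma_{cr}$.
\end{theorem}

The last statement identifies $\sigma_{cr}$ with the transition charge whose value $0.9118712$ was computed numerically in \cite{FM2,FM3}. It is therefore the sharp replacement for $\sigma_E$.

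\begin{proof}
If $q\le q_{cr}$, then $\mathcal A-q\mathcal B\ge(1-q/q_{cr})\mathcal A$, so $E\geq\frac14\int\Phi^4$. Since $u(0)^2\le C\mathcal A$, for $q<q_{cr}$ the last term of \eqref{split} is absorbed when $y_H$ is small. If $q>q_{cr}$, a fixed $u$ with $\mathcal A<q\mathcal B$ makes \eqref{split} negative for small $y_H$. For $\beta=0$ we then have $E[s]=-\frac14\int s^4<0$.

The trial function $u=1+z^5$ has $\mathcal A=197/126$ and $\mathcal B=167/273$. Hence $q_{cr}<2.56$ and $\sigma_{cr}<0.93$. For the lower bound take $q=2.35$, $f_0=(1-z)(1+z+z^2-qz^3)$ and $R=\frac12(1+q)z^2(1-z)$. Subtracting $\int(Ru^2)'=0$, we obtain
\[
\mathcal A-q\mathcal B=\int_0^1\Big[f_0\Big(u'-\frac{R}{f_0}u\Big)^2+\Big(\frac{3-q}2z^2-\frac{R^2}{f_0}\Big)u^2\Big]\dd z .
\]
Now $1+z+z^2-qz^3-9z^2(1-z)\ge(1-\frac43z)^2(1+\frac{11}3z)\ge0$. Therefore $R^2/f_0\le(1+q)^2z^2/36\le(3-q)z^2/2$. This shows $q_{cr}\ge2.35$, so $\sigma_{cr}>0.88$.
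\end{proof}

\section{Static solutions}\label{s:static}

For a static solution $S$ let $\cQ_S[w]=\cQ[w]+3\int S^2w^2\dd y$ be the second variation of $\cE$.

\begin{lemma}\label{l:static}
There are at most countably many static solutions. For $\sigma=1$ each non-zero one has, up to sign, an expansion \eqref{sexp} that may be differentiated. If $\cQ\ge0$, the only static solution is zero. Otherwise there is a unique positive one, $s$, and for $w,\Phi\in\cH$
\begin{equation}\label{ground}
\cQ_s[w]\ge2\int s^2w^2\dd y,\qquad
\cE[\Phi]-\cE[s]=\int\Big[\tfrac12fs^2\big((\Phi/s)'\big)^2+\tfrac14(\Phi^2-s^2)^2\Big]\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be a bounded solution of $(fS')'=G$ near $y_H$. Since $1/f$ is not integrable, $fS'=-\int_y^{y_H}G$. For $\sigma<1$ this Volterra equation has one local solution $S_c$ for each $c=S(y_H)$, and $S_c$ is analytic in $c$.

For $\sigma=1$ put $\phi=yS$ and $\tau=-\log\rho$. Then $\phi_\tau$ is bounded, and the static equation $y^4(V\phi')'=\phi^3-2\phi$ becomes
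\[
\phi_{\tau\tau}-\big(1+O(e^{-\tau})\big)\phi_\tau=\big(1+O(e^{-\tau})\big)\frac{\phi^3-2\phi}{6+k}.
\]
Multiplying by $\phi_\tau$ shows that $\phi_\tau\in L^2$. So $\phi_\tau\to0$, and $\phi$ tends to $0$ or $\pm\sqrt2$. The equilibrium $0$ is a source, hence $\phi\to0$ forces $\phi\equiv0$. The equilibrium $\sqrt2$ is a saddle with exponents $-\gamma$ and $1+\gamma$. The standard contraction on its stable manifold shows that the solutions tending to it are those with the expansion \eqref{sexp}, one for each $c\in\mathbb R$. We again call them $S_c$. They are analytic in $c$, because the contraction also works for complex $c$.

For every $\sigma$ the family $S_c$ contains $\sqrt2/y$. If $\phi\ge\sqrt2$ near the horizon, the equation shows that $\phi$ is non-decreasing in $r$, which is incompatible with $\phi|_{y=0}=0$. Hence static solutions have $|\phi|<\sqrt2$ near the horizon, and $c>0$ in \eqref{sexp}.

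Let $O$ be the open set of those $c$ for which $S_c$ extends to $y=0$. On $O$ the BC is an analytic equation for $c$. Static solutions satisfy $\cQ[S]+\int S^4=0$. So they have $\cE\le0$ and are uniformly bounded in $\cH$, hence in $C^1_{loc}[0,y_H)$. If the BC held on a whole component of $O$, that component would therefore be closed and equal to $\mathbb R$. The solution $\sqrt2/y$ excludes this, and countability follows. The same relation shows that $\cQ\ge0$ forces $S=0$.

If $\cQ$ takes negative values, $\cE$ attains a negative minimum on $\cH$. Taking the modulus and truncating at a large level do not increase $\cE$. So there is a bounded non-negative minimiser $s$, and it is positive on $(0,y_H]$ by the above. For any positive static $s$, integration by parts gives $\cQ[w]+\int s^2w^2=\int fs^2((w/s)')^2$. This yields \eqref{ground}, whose second part is the decomposition of \cite{LM}. Uniqueness follows from it.
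\end{proof}

\begin{lemma}\label{l:nodal}
If a static solution $S$ changes sign, then $\cQ_S$ takes negative values. Moreover, in case (b) there is $\delta_0>0$ such that $\cE[S]\ge\cE[s]+\delta_0$ for all static $S\ne\pm s$.
\end{lemma}

\begin{proof}
In this proof a prime denotes the derivative in the proper distance $l$, where $\dd l=\dd r/\sqrt V$. Put $\mu=r^2\sqrt V$, $h=\mu'/\mu$ and $\phi=yS$. A direct calculation gives
\[
\phi''+h\phi'+2\phi-\phi^3=0,\qquad h'+h^2=Z:=9+2kz^2-\kappa z^4 .
\]
We may assume that $\phi>0$ between the horizon and the first zero $l_1$.

\emph{Bounds on $h$.} At the horizon $h\to\infty$ if $\sigma<1$, and $h^2\to6+k=Z|_{z=1}$ if $\sigma=1$. Hence $h\ge\sqrt{\min Z}$. As $Z$ is concave in $z^2$ and $\kappa\le3+k$, we get $h\ge\sqrt6$.

The function $\eta=\phi'/\phi$ obeys $\eta'=-\eta^2-h\eta-2+\phi^2$. It goes from $0$ at the horizon to $-\infty$ at $l_1$. Where it first equals $-\sqrt2$, we must have $h<\sqrt8$. Thus $\min Z<8$, which means $\kappa>1+2k$. It follows that $k<2$ and $Z\le9+k^2/\kappa<9.8$. Consequently $h<3.14$ for $l\ge l_1$.

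\emph{The slope at $l_1$.} Before $l_1$ the function $\chi=\phi/\sqrt2$ decreases and lies in $(0,1)$. We claim that there
\[
-\chi'<B(\chi):=(1-\chi)(1.2\chi+0.04).
\]
Near the horizon this is clear for $\sigma<1$. For $\sigma=1$ the ratio $-\chi'/(1-\chi)$ tends to $\lambda=\gamma\sqrt{6+k}$. This number solves $\lambda^2+\sqrt{6+k}\,\lambda=4$, so $\lambda<9/8<1.24$. At a first point of equality we would have
\[
(-\chi'-B)'=2\chi(1-\chi^2)-(h-B_\chi)B\le-(1-\chi)(0.88\chi^2-0.368\chi+0.0512)<0,
\]
where we used $h-B_\chi\ge1.28+2.4\chi$. This proves the claim, so $\nu=|\phi'(l_1)|$ satisfies $\nu^2\le2/625$. Since $\frac12\phi'^2+\phi^2-\frac14\phi^4$ does not increase,
\begin{equation}\label{small}
\phi^2<1/100\qquad\text{for }l\ge l_1 .
\end{equation}

\emph{The second nodal interval.} Let $(l_1,l_2)$, with $l_2\le\infty$, be the maximal interval on which $g=-\phi>0$. There $\eta'\le-\eta^2-h\eta-1.99$. While $\eta>0$ we have $\eta'\le-(\eta+\frac65)^2$ and $g''+\sqrt6\,g'\le0$. So $\eta$ vanishes at some $l_m\le l_1+\frac56$, and $g(l_m)\le\nu/\sqrt6$. After $l_m$ we have $\eta<0$ and
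\[
\eta'\le-\eta^2-3.14\eta-1.99\le-\tfrac{11}8\big(\eta+\tfrac78\big),\qquad\text{hence}\qquad\int_{l_m}^l\eta\le\tfrac7{11}-\tfrac78(l-l_m).
\]

\emph{Instability.} Suppose that $\cQ_S\ge0$. Let $\psi=\pm y\,\partial_cS_c$ be the solution of $\psi''+h\psi'+(2-3\phi^2)\psi=0$ that is bounded and positive near the horizon. It has no zero. Otherwise $\Psi=\psi/y$, cut off beyond that zero, would be a null vector of $\cQ_S$ with a corner. The ratio $\psi'/\psi$ starts from $0$ or $\lambda$. Its Riccati equation, with $\phi^2\le2$ and $h\ge\sqrt6$, gives $\psi'/\psi\le9/8$.

Normalise $\mu\psi=1$ at $l_1$. The Wronskian $\Omega=\mu(\psi g'-g\psi')$ satisfies $\Omega(l_1)=\nu$ and $\Omega'=-2I$, where $I=\mu\psi g^3$. On $[l_1,l_m]$,
\[
I\le e^{\frac56(3.14+9/8)}\,6^{-3/2}\nu^3<2.4\,\nu^3 .
\]
After $l_m$, as long as $\Omega>0$, we have $\psi'/\psi<\eta$. Then $I'/I\le3.14+4\eta$, so $I\le2.4\,\nu^3e^{28/11-0.36(l-l_m)}$. Altogether $2\int I<175\nu^3\le0.56\,\nu$. By continuity $\Omega\ge0.44\,\nu$ on all of $(l_1,l_2)$.

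At a finite $l_2$ we would have $\Omega<0$, so $l_2=\infty$. In the original variables $\Omega=f(\Psi S_y-S\Psi_y)$. For the Dirichlet BC this is non-positive at $y=0$, a contradiction. For the other BCs we have $S(0)<0$, so $d:=b\Psi(0)-\Psi_y(0)<0$. But then $\cQ_S[\Psi+\varepsilon]=d\,(\Psi(0)+2\varepsilon)+O(\varepsilon^2)<0$ for small $\varepsilon>0$, again a contradiction.

\emph{The gap.} Suppose that sign-changing static solutions satisfy $\cE[S_j]\to\cE[s]$. By \eqref{ground} and the static equation, a subsequence tends to $s$ or $-s$ in $C^1_{loc}[0,y_H)$. So the interior zeros of $S_j$ tend to $y_H$. For $\sigma<1$ this is impossible, since $h\to\infty$ at the horizon while $h<\sqrt8$ somewhere before $l_1$. For $\sigma=1$ it contradicts \eqref{small} and \eqref{sexp}.
\end{proof}

\section{Convergence}\label{s:conv}

Constants may now depend on the solution. We denote by $\mathcal R=\mathcal R(v,y)$ the part of the outgoing ray through $(v,y)$ that lies to the past of this point.

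\begin{lemma}\label{l:bounds}
For $\sigma<1$ the solution is bounded in $X$. For every $\sigma\le1$, uniformly in $v\ge0$ and $y<y_H$,
\begin{equation}\label{bounds}
\int_0^y\Phi_y^2\dd y'\le\frac C\rho,\qquad\int_{\mathcal R}\Phi^4\dd\rho'\le C\rho,\qquad|\Phi|\le C(1+|\log\rho|).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y_*$ close to $y_H$. On $[0,y_*]$ the energy controls the $H^1$ norm. For $\sigma<1$ we have $f'\le-1/C$ on $[y_*,y_H]$. By \eqref{red}, $N=\int_{y_*}^{y_H}\Phi_y^2$ then obeys $N'+N/C\le C$, and all the claims follow.

For $\sigma=1$ we may assume that $f'<0$, $f''>0$ and $W<0$ on $[y_*,y_H)$. Let $y_*\le y_0<y$. Write $\mathcal R$ as a graph $Y(v')$ and put $N(v')=\int_{y_0}^{Y(v')}\Phi_y^2$. Since $Y'=-f(Y)/2$, Eq.~\eqref{red} gives
\[
N'+\tfrac12|f'(Y)|N+P|_{Y}\le\Lambda,\qquad\Lambda(v'):=P|_{y_0}+C\int_{y_0}^{y_H}\Phi^2\dd y' .
\]
The function $f(Y)$ is an integrating factor. Integrating over the part of $\mathcal R$ between the times $v_1$ and $v$, we find
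\begin{equation}\label{ray}
f(y)N(v)+2\int P\dd\rho'\le f(Y(v_1))N(v_1)+2\int\Lambda\dd\rho' .
\end{equation}
For $y_0=y_*$ and $v_1=0$ the function $\Lambda$ is bounded, so the right side is $O(\rho)$. This proves the first two bounds. By the first, the oscillation of $\Phi(v,\cdot)$ on each interval $[\rho,2\rho]$ is bounded, which gives the third.
\end{proof}

Let $v_j\to\infty$ and $\Phi_j(v,y)=\Phi(v_j+v,y)$. By \eqref{char},
\[
n=n_H+\int_y^{y_H}G\dd y',\qquad p=p_0(x+v/2)-\int_{\mathcal R}G\dd\rho',
\]
where $p_0\in L^2(\mathrm dx)$ is the initial value of $p$. The energy bound and $\Phi_v=(n+p)/2$ make the $\Phi_j$ locally equicontinuous. So a subsequence converges locally uniformly on $\mathbb R\times[0,y_H)$ to some $\Psi$. The translates of $n_H$ and $p_0$ tend to zero in $L^2_{loc}$, and the two integrals converge because of \eqref{bounds}. Hence $\Psi\in C^1$ satisfies \eqref{bounds}, the BC, and
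\begin{equation}\label{nonrad}
n=\int_y^{y_H}G\dd y',\qquad p=-\int_{\mathcal R}G\dd\rho',
\end{equation}
where $\mathcal R$ now extends to $v'=-\infty$. For each fixed $v$ we also get $\partial_y\Phi_j\to\Psi_y$ in $L^2_{loc}$. By \eqref{bounds}, $\int_{\rho<\delta}(f\Phi_y^2+\Phi^4)\to0$ as $\delta\to0$, uniformly in $v$. Thus $\Phi_j(v)\to\Psi(v)$ in $\cH$.

\begin{lemma}\label{l:rigid}
The limit $\Psi$ is a static solution.
\end{lemma}

\begin{proof}
\emph{Step 1: $\Psi$ is bounded.} Only $\sigma=1$ needs an argument. By \eqref{bounds}, $|\Psi(v,y')-\Psi(v,y)|\le C(1+\log(\rho/\rho'))$ for $\rho'<\rho$. So \eqref{nonrad} gives $|n|\le C\rho(1+|\Psi|^3)$. Along outgoing rays \eqref{char} then implies
\[
\rho\,\big|\mathrm d(\Psi^2)/\mathrm d\rho\big|\le C(1+\Psi^4).
\]
The mean of $\Psi^4$ over the part $\rho/2\le\rho'\le\rho$ of $\mathcal R$ is bounded by \eqref{bounds}. Hence both the minimum and the oscillation of $\Psi^2$ there are bounded.

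It follows that $|n|+|p|+|\Psi_v|\le C\rho$. We may therefore differentiate \eqref{nonrad}, which shows that $\Psi\in C^2$ and that $\psi=\Psi_v$ obeys
\begin{equation}\label{psi}
f\psi_y=-\int_{\mathcal R}(W+3\Psi^2)\psi\dd\rho' .
\end{equation}

\emph{Step 2: for $\sigma=1$, uniformly in $v$ as $\rho\to0$,}
\begin{equation}\label{mean}
\frac1\rho\int_{\mathcal R}P\dd\rho'\le o(1).
\end{equation}
For a function $m$ of time put $\langle m\rangle=\rho^{-1}\int_{\mathcal R}m\dd\rho'$. This is an average over $v'<v$ with the monotone weight $f(Y(v'))/2\rho=O(\rho)$. Hence $\langle\partial_vm\rangle=O(\rho)\sup|m|$.

Fix a small $\delta$ and a large $L$, and let $I=\{y_0:\delta e^{-L}\le\rho_0\le\delta\}$, where $\rho_0=y_H-y_0$. Below, $C$ does not depend on $\delta$ or $L$, while the terms $o(1)$ may. Since $P-\frac12f\Psi_y^2$ is bounded, integrating \eqref{red} over $I$ and averaging gives
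\[
\Big\langle\int_I\rho_0\Psi_y^2\dd y_0\Big\rangle\le C+o(1).
\]
Next we divide the identity $\Psi G=n\Psi_y-\partial_y(n\Psi)$ by $\rho_0$ and integrate by parts. Using $|n|\le C\rho_0$ and $n\Psi=\partial_v(\Psi^2)-f\Psi\Psi_y$, we obtain
\[
\Big\langle\int_I\Psi G\,\frac{\mathrm dy_0}{\rho_0}\Big\rangle\le C+C\Big\langle\int_I|\Psi_y|\dd y_0\Big\rangle+o(1)\le C\sqrt L+o(1).
\]
We have $\int_I\mathrm dy_0/\rho_0=L$, and $4P\le\Psi G$ because $W<0$. So $\langle P|_{y_0}\rangle\le CL^{-1/2}+o(1)$ for some $y_0\in I$. Apply \eqref{ray} to $\Psi$ with this $y_0$ and let $v_1\to-\infty$. The term $f(Y(v_1))N(v_1)$ disappears by \eqref{bounds}. The left side of \eqref{mean} is thus at most $CL^{-1/2}+C\delta+o(1)$, which proves \eqref{mean}.

\emph{Step 3: $\psi=0$.} Let $K=\sup_{v,\,\rho\le\delta}|\psi|/\rho$, which is finite by Step 1. For $\sigma<1$, Eq.~\eqref{psi} gives $|\psi_y|\le CK\rho$ for $\rho\le\delta$. For $\sigma=1$ we use the algebraic identity
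\[
(W+3\Psi^2)^2=25W^2+60P-6(\Psi^2+2W)^2 .
\]
By \eqref{ext} and \eqref{mean}, the mean of its left side over $\mathcal R$ is at most $100/k^2+o(1)$. The Cauchy-Schwarz inequality in \eqref{psi} then gives
\[
|\psi_y|\le\Big(\frac{10}{\sqrt3\,(6+k)}+o(1)\Big)K,\qquad\text{and}\qquad\frac{10}{6\sqrt3}<1 .
\]
In both cases, for small $\delta$, integration from the horizon yields $K\le\vartheta K$ with $\vartheta<1$. So $\psi=0$ for $\rho\le\delta$. On the remaining interval $f$ is bounded below, and Gronwall's inequality applied to $\sup_v|\psi(v,y)|$ in \eqref{psi} gives $\psi\equiv0$.
\end{proof}

The orbit of $\Phi$ is thus precompact in $\cH$, and its limit set consists of static solutions. This set is connected and at most countable, so it is a single point. For $\sigma<1$ the bound in $X$ makes the convergence uniform. Together with Lemma~\ref{l:static}, this proves the first part of Theorem~\ref{t:dich} and case (a).

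\section{Generic initial data}\label{s:gen}

We now complete the proof of case (b). For small $\delta\le\delta_0$, Eq.~\eqref{ground} shows that $\Phi(y_H/2)\neq0$ on the forward invariant set $\{\cE<\cE[s]+\delta\}$. By Lemma~\ref{l:nodal}, a solution converges to $s$ exactly when it enters the part of this set where $\Phi(y_H/2)>0$. So the basin of $s$ is open in $X$, and so is that of $-s$.

Let $S\ne\pm s$ be static. Then $S$ is zero or changes sign, so $\cQ_S$ takes negative values. Hence $-\partial_x^2+f(W+3S^2)$, with the given BC, has an eigenvalue $-\lambda^2<0$ in $L^2(\mathrm dx)$. If $\theta$ is the eigenfunction, $e^{\lambda(v+x)}\theta(x)$ is a growing mode. Its profile satisfies $(e^{\lambda x}\theta)_x=O(f)$, so it belongs to the space $\cH_0$ with norm
\[
\|w\|_0^2=w|_{y=0}^2+\int_1^\infty w_x^2\dd x .
\]
We note that $|w|\le C\sqrt x\,\|w\|_0$, that $\|w\|_0\le C\|w\|_{\cH}$, and that $X$ is dense in $\cH_0$.

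Let $M$ be the time-one map on $\cH_0$ of the equation linearised at $S$. Without the potential, this map is a left shift of $w_x$ plus an operator of finite rank. Multiplication by $f(W+3S^2)$ is compact from $\cH_0$ to $L^2(\mathrm dx)$, because $\int xf^2\dd x<\infty$. By Duhamel's formula, $M$ is a compact perturbation of a contraction, and it has the eigenvalue $e^\lambda>1$. So there is an invariant splitting $w=w_++w_-$, with a non-trivial first summand, and an equivalent norm in which
\[
\|Mw_+\|\ge m_+\|w_+\|,\qquad\|Mw_-\|\le m_-\|w_-\|,\qquad m_+>\max\{1,m_-\}.
\]

Let $\mathcal Z\subset X$ be the closed set of data whose solutions satisfy $\|\Phi(v)-S\|_{\cH}\le\varepsilon$ for all $v\ge0$. The difference $w$ of two such solutions $\Phi,\tilde\Phi$ solves the linearised equation with the extra potential $\Delta=\Phi^2+\Phi\tilde\Phi+\tilde\Phi^2-3S^2$. We have
\[
\|f\Delta w\|_{L^2(\mathrm dx)}\le\|\Delta\|_{L^2(\mathrm dy)}\sup\sqrt f\,|w|\le C\varepsilon\|w\|_0 .
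\]
Therefore $w(v+1)=Mw(v)+O(\varepsilon\|w(v)\|_0)$. For small $\varepsilon$ the open cone $\|w_+\|>\|w_-\|$ is preserved, and in it $w$ grows exponentially. But $w$ is bounded, so two elements of $\mathcal Z$ cannot differ by an element of the cone. The cone contains arbitrarily small elements of $X$. Hence $\mathcal Z$ has empty interior.

The time-$T$ map of \eqref{eq} is open on $X$, because its derivative is onto. Indeed, given $w(T)\in X$, solve the linearised equation backwards with $w(v,y_H)$ constant. This means transporting $w_y$ backwards along outgoing rays. Their entry values at $y=0$ are fixed by \eqref{char} and the BC:
\[
w_y(v,0)=2b\,w(v,0)+\int_0^{y_H}(W+3\Phi^2)w\dd y .
\]
For the Dirichlet BC the right side is replaced by minus the integral. The result is a linear Volterra equation, which is solvable on all of $[0,T]$.

The preimages of $\mathcal Z$ under the time-$T$ maps, $T\in\mathbb N$, are therefore nowhere dense. They cover the basin of $S$. There are only countably many $S$, so by Baire's theorem the basins of $\pm s$ have dense union. By symmetry both are non-empty. Being open and disjoint, they cannot cover the connected set $X\setminus\{0\}$. This completes the proof of Theorem~\ref{t:dich}.

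\section{Extremal horizon}\label{s:ext}

Let $\sigma=1$. We use the coordinates $(v,x)$, in which $\rho=(Ax)^{-1}(1+O(x^{-1}\log x))$ for large $x$. We study
\begin{equation}\label{weq}
2w_{vx}-w_{xx}+fg(w)=F,\qquad(w_x-w_v-bw)|_{x=1}=0,
\end{equation}
where $g(w)=G(y,s+w)-G(y,s)$. The difference $\Phi-s$ solves this problem with $F=0$. We have $g=\partial_w\Pi$ with
\[
\Pi=\tfrac12(W+s^2)w^2+\tfrac14w^2(w+2s)^2 .
\]
By \eqref{sexp}, $W+s^2=O(x^{-\gamma})$ and $s_x=O(x^{-1-\gamma})$. The linear potential
\[
U=f(W+3s^2)=\gamma(\gamma+1)x^{-2}+O(x^{-2-\gamma})
\]
is positive and decreasing for large $x$. We put
\[
J_a=w(v,1)^2+\int_1^\infty x^aw_x^2\dd x,\qquad\mathcal F_a(T)=\int_T^\infty\!\!\int_1^\infty x^{a+1}F^2\dd x\dd v .
\]
Hardy's inequality reads $\int x^{a-2}w^2\dd x\le CJ_a$ for $a<1$.

\begin{lemma}\label{l:weight}
Let $1\le a<2$ and let $w$ solve \eqref{weq} for large $v$. Suppose that $|w|\le C(1+\log x)$, that $J_0\to0$ as $v\to\infty$, that $J_a$ is locally bounded in $v$, and that $\mathcal F_a$ is finite. Then for all large $T$
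\begin{equation}\label{weight}
\sup_{v\ge T}J_a+\int_T^\infty J_{a-1}\dd v\le C\big(J_a(T)+\mathcal F_a(T)\big).
\end{equation}
If moreover $a>1$ and $\mathcal F_\alpha(T)=O(T^{\alpha-a})$ for $1<\alpha<a$, then $\sup_x|w|=O(v^{-(a-1)/2+\varepsilon})$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
\emph{Weighted estimate.} Multiplying \eqref{weq} by $x^aw_x$, we get
\[
\partial_v(x^aw_x^2)+\partial_x\big(x^af\Pi-\tfrac12x^aw_x^2\big)+\tfrac a2x^{a-1}w_x^2=(x^af)_x\Pi+x^af\,\Pi_x+x^aFw_x ,
\]
where $\Pi_x$ is taken at fixed $w$. For large $x$ we have $(x^af)_x<0$. So the first two terms on the right are at most $Cx^{a-3-\gamma}(1+\log x)w^2$. Beyond a large radius $R_0$, Hardy's inequality absorbs them. There is no boundary term at infinity, as $a<2$ and $J_a$ is locally bounded. The boundary term $\frac12w_x^2$ at $x=1$ has a good sign, and through the BC it controls $\partial_v(w^2)$ there. Hence
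\begin{equation}\label{step1}
J_a'+\frac1CJ_{a-1}\le C\mathcal L+C\int x^{a+1}F^2\dd x,\qquad\mathcal L:=\int_1^{R_0}(w^2+w_x^2)\dd x .
\end{equation}
We fix $R_0$ so that this also holds for $a=1$. To prove \eqref{weight} it suffices to show that $\int_T^\infty\mathcal L\le C\mathcal I$, where $\mathcal I=J_1(T)+\mathcal F_1(T)$.

\emph{Ingoing flux.} Let now $n=2w_v-w_x=n_H+\int_x^\infty(fg-F)$. By Hardy's inequality, $\int_R^\infty f|g|\le\varepsilon_RJ_0^{1/2}$ with $\varepsilon_R\to0$ as $R\to\infty$. The relative energy $D=\cE[s+w]-\cE[s]$ satisfies $0\le D\le CJ_1$ and
\[
D'+\tfrac14n_H^2=\int Fw_v\dd x\le C\|xF\|_{L^2}\big(|n_H|+J_0^{1/2}+\|xF\|_{L^2}\big).
\]
So for every $\delta>0$, all sufficiently large $R$ and all $T'>T$,
\begin{equation}\label{step2}
\int_T^{T'}n(v,R)^2\dd v\le\delta\int_T^{T'}J_0\dd v+C_\delta\,\mathcal I .
\end{equation}

\emph{Local estimate.} For real $\omega$ let $\theta$ solve $-\theta''+U\theta=\omega^2\theta$ with $(\theta,\theta')|_{x=1}=(\cos\beta,\sin\beta)$. We claim that
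\begin{equation}\label{ode}
\sup_{x\le R_0}\big(\theta'^2+(1+\omega^2)\theta^2\big)\le C\,(\theta'^2+\omega^2\theta^2)|_{x=R}
\end{equation}
for all large $R$, with $C$ independent of $\omega$ and $R$. For $\omega=0$ the function $\theta$ is not the decaying solution, by \eqref{ground}. So $x\theta'/\theta\to1+\gamma$, and $\theta'^2+(\omega^2-U)\theta^2>0$ at some large $R_1$. By continuity this holds uniformly for $|\omega|\le\omega_0$, for some $\omega_0>0$. Beyond $R_1$ this quantity has derivative $-U'\theta^2\ge0$, and $U>0$. This proves \eqref{ode} for $|\omega|\le\omega_0$. For $|\omega|\ge\omega_0$ it follows from Gronwall's inequality, since $U\in L^1$.

Multiply $w$ by a cut-off in $v$ that is supported in $[T,T']$ and equals one on $[T+1,T'-1]$. Let $\hat w(\omega,x)$ be the Fourier transform of the product. Then $u=e^{-i\omega x}\hat w$ solves the equation and the boundary condition of $\theta$, with sources coming from $F$, from $f(3sw^2+w^3)$ and from the cut-off. The function $n$ corresponds to $i\omega u-u'$.

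On $[1,R]$ write $u$ as a multiple of $\theta$ plus the solution of the initial value problem generated by the sources. For the second summand, $|u'|+(1+|\omega|)|u|$ is at most $C_R$ times the size of the sources, uniformly in $\omega$. For the first we use \eqref{ode} and $|i\omega\theta-\theta'|^2=\theta'^2+\omega^2\theta^2$. Plancherel's theorem gives
\[
\int_T^{T'}\mathcal L\le C\int_T^{T'}n(v,R)^2+C_R\Big(\mathcal F_1(T)+\int_T^{T'}J_0^2+\int_T^{T+1}J_0+\int_{T'-1}^{T'}J_0\Big),
\]
where the first constant does not depend on $R$. From \eqref{step1} with $a=1$ we have $J_0\le C\mathcal I$ on $[T,T+1]$ and $\int_T^{T'}J_0\le C\mathcal I+C\int_T^{T'}\mathcal L$. Insert \eqref{step2} and choose first $\delta$ small, then $R$ large, and then $T$ large. Since $J_0\to0$, the terms $\delta\int J_0$ and $C_R\int J_0^2$ are absorbed. Letting $T'\to\infty$ proves \eqref{weight}.

\emph{Decay.} By \eqref{weight}, $J_a$ is bounded, and each interval $[T,2T]$ contains a time at which $J_{a-1}\le C/T$. At that time interpolation gives $J_\alpha\le CT^{\alpha-a}$ for $1<\alpha<a$. Estimate \eqref{weight} with $\alpha$ in place of $a$ extends this bound to all later times. Finally $\sup_xw^2\le C_\alpha J_\alpha$, and we take $\alpha$ close to one.
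\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
The function $w=\Phi-s$ satisfies the hypotheses of Lemma~\ref{l:weight} with $F=0$ for every $a<1+2\gamma$. This follows from Theorem~\ref{t:dich}, \eqref{bounds} and \eqref{sexp}. Hence $\sup_x|w|=O(v^{-\gamma+\varepsilon})$. The range of $a$ is limited only by the term $c\rho^\gamma$ in $s$, which we now remove.

The equation
\[
(\xi+\xi^2)\Theta''+(1-\gamma+2\xi)\Theta'=\gamma(\gamma+1)\Theta
\]
has the solution $\xi^\gamma$, and reduction of order shows that our $\Theta$ solves it too. Therefore $w_0=-r_HC_*v^{-\gamma}\Theta(v/2x)$ satisfies
\[
2\partial_v\partial_xw_0-\partial_x^2w_0+\gamma(\gamma+1)x^{-2}w_0=0 .
\]
We have $\Theta=O(\xi^{-1-\gamma})$ at infinity. Near zero, Euler's beta integral gives
\[
\Theta(\xi)=1-\frac{\Gamma(1-\gamma)\Gamma(1+2\gamma)}{\Gamma(1+\gamma)}\,\xi^\gamma+O(\xi).
\]
Both expansions may be differentiated. By the choice of $C_*$, the terms of order $x^{-1-\gamma}$ cancel in $\partial_x(s+w_0)$. So this derivative is $O(x^{-1-2\gamma})$, locally uniformly in $v$.

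Let $\zeta(x)$ be smooth, zero near $x=1$ and equal to one for $x\ge2$. Put $\tilde w=w-\zeta w_0$. Then $J_0[\tilde w]\to0$, and $J_a[\tilde w]$ is locally bounded for every $a<\min\{2,1+4\gamma\}$. The function $\tilde w$ solves \eqref{weq} with
\[
F=f\big(g(\tilde w)-g(w)\big)+\gamma(\gamma+1)x^{-2}\zeta w_0+O(v^{-1-2\gamma})\,\mathbf 1_{x\le2}.
\]
The expansion of $U$ and the bound on $w$ give
\[
|F|\le Cx^{-2}\big(x^{-\gamma}+v^{-\gamma+\varepsilon}\big)\,v^{-\gamma}\min\{1,x/v\}^{1+\gamma}.
\]
Hence $\mathcal F_\alpha(T)=O(T^{\alpha-1-4\gamma+2\varepsilon})$ for $1\le\alpha\le a$, provided that $2\varepsilon<1+4\gamma-a$. So Lemma~\ref{l:weight} applies to $\tilde w$. Taking $a$ close to $\min\{2,1+4\gamma\}$, we get $\sup_x|\tilde w|=O(v^{-\gamma'})$, which is \eqref{profile}.

On the horizon $f=f'=0$, so \eqref{eq} reduces to
\[
2\partial_v\Phi_y=-G=\frac4k\,r_HC_*v^{-\gamma}+O(v^{-\gamma'}).
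\]
Integrating in $v$ and using $\partial_r\phi=-y^3\Phi_y-y^2\Phi$, we obtain \eqref{growth}.
\end{proof}

Two questions are not addressed here. We give no rate for solutions that tend to zero on the extremal background. We also rely on spherical symmetry throughout. Without it stable trapping enters, and weak turbulence is known to occur for related equations \cite{KM}.

\end{document}
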